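\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}_{k,n}}
\newcommand{\Sym}{\mathrm{Sym}_0}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{nota}{Notation}

\begin{document}

\title{Extremizers of the endpoint $k$-plane inequality\\ by a second variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extremizers of the $L^{(n+1)/(k+1)}$-$L^{n+1}$ inequality for the $k$-plane transform were determined by Christ, Drouot and Flock by means of rearrangement. We give a short proof of their theorem, based on a single second variation. It uses no symmetrization and assumes nothing about the existence, positivity or regularity of extremizers.
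\end{abstract}

\section{Introduction}

Fix integers $1\le k\le n-1$. Write $\G_{k,n}$ for the set of $k$-dimensional subspaces of $\R^n$ and $d\theta$ for its rotation invariant probability measure. An affine $k$-plane has a unique representation $\theta+y$ with $\theta\in\G_{k,n}$ and $y\in\theta^\perp$, and the set $\M$ of these planes carries the measure $dy\,d\theta$. The $k$-plane transform
\[
T_{k,n}f(\theta,y)=\int_\theta f(x+y)\,dx
\]
obeys the endpoint inequality
\begin{equation}\label{main}
\|T_{k,n}f\|_{L^{n+1}(\M)}\le A\,\|f\|_{L^{(n+1)/(k+1)}(\R^n)} .
\end{equation}

\begin{defn}
An extremizer of \eqref{main} is a nonzero $f\in L^{(n+1)/(k+1)}(\R^n)$ that gives equality when $A$ is the smallest admissible constant.
\end{defn}

Baernstein and Loss \cite{BL} conjectured that $(1+|x|^2)^{-(k+1)/2}$ is an extremizer. For $k=n-1$, Christ \cite{C14} confirmed this and found all the others. For general $k$ the conjecture was proved by Drouot \cite{Dr}, and the classification was completed by Flock \cite{Fl}. We give a new proof of the full result.

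\begin{thm}\label{mainthm}
The extremizers of \eqref{main} are exactly the functions
\[
f(x)=c\,(1+|\phi(x)|^2)^{-(k+1)/2},
\]
where $c\in\C\setminus\{0\}$ and $\phi:\R^n\to\R^n$ is affine and invertible.
\end{thm}

The proof in \cite{Fl} passes through Drury's multilinear identity, the Brascamp--Lieb--Luttinger inequality, Burchard's theorem on equality in the Riesz inequality, and a study of the level sets of measurable extremizers. It then appeals to \cite{Dr} for the best constant and for the radial profile. There is also a route through convex geometry, since on the sphere \eqref{main} becomes the Busemann--Straus--Grinberg inequality for star sets (see \cite{Ru}). The cases of equality in that inequality were found by Gardner \cite{Ga} for bounded Borel sets, and functional versions are in \cite{DPP}. These results too rest on symmetrization.

We follow instead the strategy that Frank and Lieb \cite{FL} used for the Hardy--Littlewood--Sobolev inequality: move to the sphere, normalize an extremizer by a symmetry, and sum its second variations over a finite-dimensional family. Here the normalization is isotropic position. The sum turns out to be the integral of a square, so it must vanish, and this forces the extremizer to be constant. To find the best constant we use an idea of Hang and Wang \cite{HW}: for subcritical exponents, extremizers exist by compactness and are automatically normalized. Our contribution is the computation in \S\ref{sec:second}, which treats the critical and subcritical exponents at once. Second variations under linear maps have also been applied to a different extremal problem for the Funk transform in \cite{IG}. The auxiliary lemmas are known or routine, and we prove them all.

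Section 2 proves Theorem \ref{mainthm}, apart from two lemmas that are postponed to Sections 3 and 4.

\begin{nota}
Put $N=n+1$, $m=k+1$ and $p=N/m$, so that $2\le m<N$. Let $\Sp$ be the unit sphere of $\R^N$, and let $\sigma$ and $\gamma$ be the invariant probability measures on $\Sp$ and $\G_{m,N}$. For a subspace $E\subset\R^N$, $\sigma_E$ is the uniform probability measure on $\Sp\cap E$ and $P_E$ is the orthogonal projection onto $E$. Matrices carry the Hilbert--Schmidt inner product and norm $|\cdot|$.

$L^r_e$ is the space of even complex functions in $L^r(\sigma)$. Functions named $F$ or $K$ are extended from $\Sp$ to $\R^N\setminus\{0\}$ so as to be homogeneous of degree $-m$. In particular $F\circ B$ is defined for every invertible matrix $B$.
\end{nota}

\section{The $k$-plane transform on the sphere}

We take two facts from the literature.
\begin{itemize}
\item[(I)] Inequality \eqref{main} holds with some finite constant $A$ (Christ \cite{C84}).
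\item[(II)] A closed $O(N)$-invariant subspace of $L^1(\sigma)$ is the closed span of those spaces $\mathcal Y_d$ that it contains, where $\mathcal Y_d$ consists of the spherical harmonics of degree $d$. This is the Peter--Weyl theorem for the sphere (see \cite{He}).
\end{itemize}

The spherical counterpart of $T_{k,n}$ is
\[
RF(E)=\int F\,d\sigma_E,\qquad E\in\G_{m,N}.
\]
By rotation invariance $\int R|F|\,d\gamma=\|F\|_1$, so $RF$ is defined almost everywhere for $F\in L^1_e$. Norms of $RF$ are taken with respect to $\gamma$. The following change of variables, due to Drury \cite{Du}, is verified in \S\ref{sec:inv}.

\begin{lem}\label{transfer}
The formula $f(x)=F(x,1)$ defines a bijection between $L^p_e$ and $L^p(\R^n)$. There are constants $c_1,c_2>0$, depending only on $n$ and $k$, such that
\[
\|F\|_p=c_1\|f\|_{L^p(\R^n)},\qquad \|RF\|_N=c_2\|T_{k,n}f\|_{L^N(\M)} .
\]
\end{lem}

For $p\le r<\infty$ let $\Lambda_r$ be the norm of $R:L^r_e\to L^N(\gamma)$. By (I), Lemma \ref{transfer} and H\"older's inequality, $\Lambda_r\le\Lambda_p<\infty$, and $\Lambda_r\ge1$ because $R1=1$. Call a nonzero $F\in L^r_e$ an \emph{$r$-extremizer} if $\|RF\|_N=\Lambda_r\|F\|_r$. In that case $|F|$ is one as well, since $|RF|\le R|F|$. We shall prove:

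\begin{prop}\label{sphere}
We have $\Lambda_p=1$, and the $p$-extremizers are exactly the functions $F(z)=c|Bz|^{-m}$ with $c\in\C\setminus\{0\}$ and $B\in SL(N)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainthm} assuming Proposition \ref{sphere}]
By Lemma \ref{transfer}, the extremizers of \eqref{main} are the functions $c|B(x,1)|^{-m}$. Multiplying $B$ on the left by a nonzero scalar or by an orthogonal matrix changes at most $c$. So we may let $B$ range over all invertible matrices or, by the QR factorization, over the invertible matrices with last row $(0,\dots,0,1)$. The latter are precisely those for which $B(x,1)=(\phi(x),1)$ with $\phi$ affine and invertible.
\end{proof}

\subsection{Linear invariance}\label{sec:inv}

Let $V\subset\R^N$ be a subspace of dimension $d$, and let $\Pi$ be an affine hyperplane of $V$ at distance $b>0$ from the origin. If $\Phi\ge0$ is even and homogeneous of degree $-d$ on $V$, then
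\begin{equation}\label{cone}
\omega_d\int\Phi\,d\sigma_V=\mathrm{vol}_d\{z\in V:\Phi(z)>1\}=\frac{2b}{d}\int_\Pi\Phi ,
\end{equation}
where $\omega_d$ is the volume of the unit ball. The first equality comes from polar coordinates. For the second, write $z=tw$ with $t\in\R$ and $w\in\Pi$: the volume element is $b|t|^{d-1}dt\,dw$, and the set is $\{|t|^d<\Phi(w)\}$.

\begin{proof}[Proof of Lemma \ref{transfer}]
The inverse map is $F(x,t)=|t|^{-m}f(x/t)$, and the first identity is \eqref{cone} for $\Phi=|F|^p$ and $\Pi=\R^n\times\{1\}$.

Given $(\theta,y)\in\M$, let $E$ be the span of $\Pi=(\theta+y)\times\{1\}$. This identifies $\M$ with $\G_{m,N}$ minus a null set. By \eqref{cone} and linearity,
\[
RF(E)=\frac{2}{m\omega_m}\,(1+|y|^2)^{1/2}\,T_{k,n}f(\theta,y).
\]
It remains to see that $d\gamma(E)$ is a constant multiple of $(1+|y|^2)^{-N/2}dy\,d\theta$. Both measures are invariant under $O(n)$, which is transitive on the planes with a given value of $\rho=|y|$. So it is enough to compare the distributions of $\rho$. Now $\rho=\tan\alpha$, where $\alpha$ is the angle between $e_N$ and $E$. Under $\gamma$, this angle is distributed like the angle between a uniform point of $\Sp$ and a fixed $m$-dimensional subspace, that is, as a multiple of
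\[
\cos^{m-1}\!\alpha\,\sin^{N-m-1}\!\alpha\;d\alpha=(1+\rho^2)^{-N/2}\rho^{\,n-k-1}\,d\rho .
\]
Polar coordinates in $\theta^\perp$ give the same distribution for the other measure.
\end{proof}

The next lemma is a form of Grinberg's invariance theorem \cite{Gr}.

\begin{lem}\label{inv}
Let $B\in SL(N)$. If $\Phi$ is even, homogeneous of degree $-N$ and integrable on $\Sp$, then
\begin{equation}\label{cv}
\int\Phi\circ B\,d\sigma=\int\Phi\,d\sigma .
\end{equation}
For $F\in L^p_e$ we have $\|F\circ B\|_p=\|F\|_p$ and $\|R(F\circ B)\|_N=\|RF\|_N$.
\end{lem}

\begin{proof}
Since $B$ preserves volume, \eqref{cv} follows from \eqref{cone} and linearity. The choice $\Phi=|F|^p$ gives $\|F\circ B\|_p=\|F\|_p$.

The invertible matrices that preserve $\|RF\|_N$ for every $F$ form a group containing $O(N)$. By Lemma \ref{transfer} this group contains the shears $(x,t)\mapsto(x+tv,t)$, $v\in\R^n$, because they merely translate $f$. Conjugating by permutations, we obtain all the matrices $I+se_ie_j^T$ with $i\ne j$, and these generate $SL(N)$.
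\end{proof}

Let $K\in L^r_e$ with $r\ge p$, and let $B\in SL(N)$. By Lemma \ref{inv},
$\|RK\|_N\le\Lambda_r\|K\circ B^{-1}\|_r$. Applying \eqref{cv} to $\Phi(z)=|K(B^{-1}z)|^r|z|^{mr-N}$, we can write this as
\begin{equation}\label{weighted}
\|RK\|_N\le\Lambda_r\Big(\int|K(z)|^r\,|Bz|^{mr-N}\,d\sigma(z)\Big)^{1/r}.
\end{equation}

\subsection{The second variation}\label{sec:second}

\begin{defn}
A function $h\in L^1(\sigma_E)$ is isotropic on the subspace $E$ if
\[
\int h(z)\Big(zz^T-\frac{P_E}{\dim E}\Big)\,d\sigma_E(z)=0 .
\]
When $E=\R^N$ we say simply that $h$ is isotropic.
\end{defn}

Constants are isotropic on every subspace. The converse is proved in Section \ref{sec:rigid}:

\begin{lem}\label{rigid}
If $F\in L^1_e$ is isotropic on almost every $E\in\G_{m,N}$, then $F$ is almost everywhere constant on $\Sp$.
\end{lem}

We will take $B=e^H$ in \eqref{weighted}, where $H$ lies in the Euclidean space $\Sym$ of real symmetric $N\times N$ matrices of trace zero. The symbols $\nabla$ and $\Delta$ denote the gradient and the Laplacian in $H\in\Sym$, \emph{evaluated at $H=0$}. For $z\in\Sp$ and $a\in\R$,
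\begin{equation}\label{deriv}
\nabla|e^Hz|^{-a}=-a\Big(zz^T-\frac IN\Big),\qquad
\Delta|e^Hz|^{-a}=\frac{N-1}{N}\,a(a-N).
\end{equation}
Indeed, expanding $|e^Hz|^2=\langle e^{2H}z,z\rangle$ gives
\[
|e^Hz|^{-a}=1-a\langle Hz,z\rangle-a|Hz|^2+\tfrac12a(a+2)\langle Hz,z\rangle^2+O(|H|^3),
\]
and $\langle Hz,z\rangle=\langle H,zz^T-I/N\rangle$. If $(H_j)$ is an orthonormal basis of $\Sym$, then
\[
\sum_j\langle H_jz,z\rangle^2=\Big|zz^T-\frac IN\Big|^2=\frac{N-1}N,\qquad
\sum_j|H_jz|^2=\frac{(N-1)(N+2)}{2N}.
\]
The last sum does not depend on the basis, hence not on $z$, and averaging over $z=e_1,\dots,e_N$ shows that it equals $\dim\Sym/N$. This proves \eqref{deriv}.

\begin{prop}\label{key}
Let $p\le r<\infty$ and let $F\ge0$ be an $r$-extremizer such that $F^r$ is isotropic. Then $F$ is almost everywhere constant on $\Sp$.
\end{prop}

\begin{proof}
For $H\in\Sym$ put
\begin{align*}
U(H)&=\int\Big(\int F(z)\,|e^Hz|^{-m}\,d\sigma_E(z)\Big)^Nd\gamma(E),\\
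W(H)&=\int F(z)^r\,|e^Hz|^{-N}\,d\sigma(z).
\end{align*}
The $H$-derivatives of $|e^Hz|^{-a}$ are bounded for $z\in\Sp$ and bounded $H$, while $(RF)^N$ and $F^r$ are integrable. So $U$ and $W$ are smooth and may be differentiated under the integral signs.

Apply \eqref{weighted} with $B=e^H$ and with $K(z)=F(z)|e^Hz|^{-m}$ on $\Sp$. The result is
\[
U(H)\le\Lambda_r^N\,W(H)^{N/r},\qquad\text{with equality at }H=0 .
\]
By \eqref{deriv} we have $\Delta W=0$, and also $\nabla W=0$ because $F^r$ is isotropic. Hence $\Delta(W^{N/r})=0$, and therefore
\begin{equation}\label{neg}
\Delta U\le0 .
\end{equation}

We now compute $\Delta U$. Subspaces with $RF(E)=0$ contribute nothing to $U$, and $F$ is trivially isotropic on them. When $0<RF(E)<\infty$, let $\mu_E$ be the probability measure $F\sigma_E/RF(E)$, and put
\[
M_E=\int zz^T\,d\mu_E(z),\qquad u_E(H)=\int|e^Hz|^{-m}\,d\mu_E(z).
\]
Thus $U=\int RF(E)^Nu_E^N\,d\gamma(E)$ and $u_E(0)=1$. Since $\mu_E$ is carried by $\Sp\cap E$, we have $\langle M_E,I\rangle=\langle M_E,P_E\rangle=1$. So $M_E-P_E/m$ is orthogonal to both $I$ and $P_E$, and
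\[
\Big|M_E-\frac IN\Big|^2=\Big|M_E-\frac{P_E}m\Big|^2+\frac1m-\frac1N .
\]
Together with \eqref{deriv}, this yields
\begin{align*}
\Delta(u_E^N)&=N\Delta u_E+N(N-1)|\nabla u_E|^2\\
&=(N-1)m(m-N)+N(N-1)m^2\Big|M_E-\frac IN\Big|^2\\
&=N(N-1)m^2\Big|M_E-\frac{P_E}m\Big|^2 .
\end{align*}
Consequently
\[
\Delta U=N(N-1)m^2\int_{\{RF>0\}}RF(E)^N\,\Big|M_E-\frac{P_E}m\Big|^2\,d\gamma(E).
\]
By \eqref{neg} the integrand vanishes almost everywhere. So $F$ is isotropic on almost every $E$, and Lemma \ref{rigid} applies.
\end{proof}

\subsection{Isotropic position}

At the endpoint, the hypothesis of Proposition \ref{key} can be arranged by a symmetry. This normalization, and the functional that produces it, are well known; see for instance \cite{Ty}.

\begin{lem}\label{position}
For every nonzero $F\in L^p_e$ there is $B\in SL(N)$ such that $|F\circ B^{-1}|^p$ is isotropic.
\end{lem}

\begin{proof}
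Assume $\|F\|_p=1$. We first show that the continuous function
\[
\psi(B)=\int|F(z)|^p\log|Bz|\,d\sigma(z)
\]
attains a minimum on $SL(N)$. As $|F|^p$ is integrable, there is $\delta\in(0,1)$ such that $|F|^p\sigma$ gives mass at most $1/(2N)$ to every band $\{|\langle z,v\rangle|<\delta\}$, $v\in\Sp$. Let $s\ge1$ be the largest singular value of $B$. Then $|Bz|\ge s\delta$ outside one of these bands. Also $|Bz|\ge s^{1-N}$ on all of $\Sp$, because $\det B=1$. Hence $\psi(B)\ge\frac12\log s+\log\delta$, and the sublevel sets of $\psi$ are compact.

Let $B$ be a minimizer. By \eqref{cv}, for every $H\in\Sym$,
\[
\int|F\circ B^{-1}|^p\log\frac{|e^Hz|}{|z|}\,d\sigma
=\int|F|^p\log\frac{|e^HBz|}{|Bz|}\,d\sigma=\psi(e^HB)-\psi(B)\ge0 .
\]
The left side vanishes at $H=0$, so its gradient there is zero. That gradient is $\int|F\circ B^{-1}|^p(zz^T-I/N)\,d\sigma$.
\end{proof}

\subsection{Proof of Proposition \ref{sphere}}

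We need one more lemma, whose proof is in Section \ref{sec:exist}.

\begin{lem}\label{exist}
For $p<r<\infty$ there is a nonnegative $r$-extremizer.
\end{lem}

\begin{proof}[Proof of Proposition \ref{sphere}]
Let $p<r<\infty$ and let $F\ge0$ be an $r$-extremizer. By \eqref{weighted} with $K=F$, the function $H\mapsto\int F^r|e^Hz|^{mr-N}d\sigma$ is smallest at $H=0$. By \eqref{deriv},
\[
(mr-N)\int F^r\Big(zz^T-\frac IN\Big)\,d\sigma=0 .
\]
As $mr\ne N$, the function $F^r$ is isotropic. Proposition \ref{key} shows that $F$ is constant, so $\Lambda_r=1$. Letting $r$ decrease to $p$, we get $\|RK\|_N\le\|K\|_p$ for $K$ bounded on $\Sp$, and by density $\Lambda_p=1$. Thus the nonzero constants on $\Sp$ are $p$-extremizers. By Lemma \ref{inv}, so are all the functions $c|Bz|^{-m}$ with $c\ne0$ and $B\in SL(N)$.

Conversely, let $F$ be a $p$-extremizer. Take $B$ from Lemma \ref{position} and put $K=F\circ B^{-1}$. Then $K$ and $|K|$ are $p$-extremizers, so $|K|$ is constant on $\Sp$ by Proposition \ref{key}. We may assume $|K|=1$. Now $|RK|\le1$ and $\|RK\|_N=1$, so $|RK(E)|=1$ for almost every $E$. A unimodular function whose average is unimodular is constant. Hence, for almost every $E$, the function $K$ is $\sigma_E$-almost everywhere constant, and in particular isotropic on $E$. By Lemma \ref{rigid}, $K$ equals a constant $c$ on $\Sp$. That is, $F(z)=c|Bz|^{-m}$.
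\end{proof}

\section{Functions with isotropic sections are constant}\label{sec:rigid}

For hyperplane sections, Lemma \ref{rigid} is essentially a theorem of Myroshnychenko, Ryabogin and Saroglou \cite{MRS}. We test it on one harmonic of each degree. A reduction of the same kind appears in \cite{MRS2}.

\begin{proof}[Proof of Lemma \ref{rigid}]
The linear map that sends $F$ to the matrix-valued function
\[
E\mapsto\int F(z)\Big(zz^T-\frac{P_E}m\Big)\,d\sigma_E(z)
\]
is bounded from $L^1_e$ to $L^1(\gamma)$. Its kernel is therefore closed, and it is $O(N)$-invariant. Suppose that the kernel contains a nonconstant function. By (II) it contains $\mathcal Y_d$ for some even $d\ge2$, and so it contains $Y(z)=(z_1+iz_N)^d$. By continuity $Y$ is isotropic on every $E\in\G_{m,N}$.

Take $E=\mathrm{span}(e_1,\dots,e_m)$. Since $2\le m<N$, this subspace contains $e_1$ and $e_2$, and $Y=z_1^d$ on it. Subtract the second diagonal entry of the isotropy condition from the first, and use the symmetry between $z_1$ and $z_2$:
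\[
0=\int z_1^d\,(z_1^2-z_2^2)\,d\sigma_E=\frac12\int(z_1^d-z_2^d)(z_1^2-z_2^2)\,d\sigma_E .
\]
As $d\ge2$ is even, the last integrand is positive wherever $|z_1|\ne|z_2|$. This is a contradiction.
\end{proof}

\section{Subcritical extremizers exist}\label{sec:exist}

\begin{proof}[Proof of Lemma \ref{exist}]
It suffices to show that $R:L^r_e\to L^N(\gamma)$ is compact. Indeed, a compact operator on a reflexive space attains its norm at some $F$, and we then take $|F|$.

Consider the measures $\kappa=\int\sigma_E\otimes\sigma_E\,d\gamma(E)$ and $\sigma\otimes\sigma$ on $\Sp\times\Sp$. Each is $O(N)$-invariant, and so is determined by the distribution of the angle $\alpha$ between the two points. Since $m\ge2$, these distributions have densities on $(0,\pi)$, proportional to $\sin^{m-2}\alpha$ and $\sin^{N-2}\alpha$ respectively. Hence $\kappa$ has a density in $L^1(\sigma\otimes\sigma)$.

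Suppose that $|h_j|\le t$ and $h_j\to0$ weak-$*$ in $L^\infty(\sigma)$. Then $h_j\otimes\overline{h_j}\to0$ weak-$*$ in $L^\infty(\sigma\otimes\sigma)$, because tensor products span a dense subspace of $L^1(\sigma\otimes\sigma)$. Therefore
\[
\|Rh_j\|_N^N\le t^{N-2}\|Rh_j\|_2^2=t^{N-2}\int h_j\otimes\overline{h_j}\,d\kappa\longrightarrow0 .
\]
Bounded sequences in $L^\infty(\sigma)$ have weak-$*$ convergent subsequences, so $R$ maps bounded subsets of $L^\infty(\sigma)$ to precompact subsets of $L^N(\gamma)$.

Finally, if $F\in L^r_e$ and $\|F\|_r\le1$, then
\[
\|R(F\mathbf 1_{\{|F|>t\}})\|_N\le\Lambda_p\|F\mathbf 1_{\{|F|>t\}}\|_p\le\Lambda_p\,t^{1-r/p},
\]
which tends to $0$ as $t\to\infty$, uniformly in $F$. So the image of the unit ball of $L^r_e$ is totally bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} A. Baernstein II and M. Loss, \emph{Some conjectures about $L^p$ norms of $k$-plane transforms}, Rend. Sem. Mat. Fis. Milano \textbf{67} (1997), 9--26.

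\bibitem{C84} M. Christ, \emph{Estimates for the $k$-plane transform}, Indiana Univ. Math. J. \textbf{33} (1984), 891--910.

\bibitem{C14} M. Christ, \emph{Extremizers of a Radon transform inequality}, in Advances in Analysis: The Legacy of Elias M. Stein, Princeton Univ. Press, 2014.

\bibitem{DPP} S. Dann, G. Paouris and P. Pivovarov, \emph{Bounding marginal densities via affine isoperimetry}, arXiv:1501.02048.

\bibitem{Dr} A. Drouot, \emph{Sharp constant for a $k$-plane transform inequality}, Anal. PDE \textbf{7} (2014), 1237--1252; arXiv:1111.5061.

\bibitem{Du} S. W. Drury, \emph{$L^p$ estimates for certain generalized Radon transforms}, Illinois J. Math. \textbf{33} (1989); see also \emph{A survey of $k$-plane transform estimates}, Contemp. Math. \textbf{91} (1989).

\bibitem{Fl} T. C. Flock, \emph{Uniqueness of extremizers for an endpoint inequality of the $k$-plane transform}, J. Geom. Anal. \textbf{26} (2016), 570--602; arXiv:1307.6551.

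\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}, arXiv:1010.5821.

\bibitem{Ga} R. J. Gardner, \emph{The dual Brunn--Minkowski theory for bounded Borel sets: dual affine quermassintegrals and inequalities}, Adv. Math. \textbf{216} (2007), 358--386.

\bibitem{Gr} E. L. Grinberg, \emph{Isoperimetric inequalities and identities for $k$-dimensional cross-sections of convex bodies}, Math. Ann. \textbf{291} (1991), 75--86.

\bibitem{HW} F. Hang and X. Wang, \emph{A simpler proof of Frank and Lieb's sharp inequality on the Heisenberg group}, arXiv:2211.10301.

\bibitem{He} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{IG} A. Ibiapina, C. Gomes, A. Pio, S. Belo and E. Ferreira, \emph{An orthogonality inequality in $\mathbb{RP}^{n-1}$ and the double-cap conjecture}, arXiv:2610.27523.

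\bibitem{MRS} S. Myroshnychenko, D. Ryabogin and C. Saroglou, \emph{Star bodies with completely symmetric sections}, arXiv:1611.09443.

\bibitem{MRS2} S. Myroshnychenko, D. Ryabogin and C. Saroglou, \emph{On convex bodies with rotationally symmetric planar projections}, arXiv:2609.27192.

\bibitem{Ru} B. Rubin, \emph{Norm estimates for $k$-plane transforms and geometric inequalities}, arXiv:1801.00186.

\bibitem{Ty} D. E. Tyler, \emph{A distribution-free $M$-estimator of multivariate scatter}, Ann. Statist. \textbf{15} (1987), 234--251.

\end{thebibliography}

\end{document}
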